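\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\del}{del}

\title{Longest Common Subsequences of Random Words near the Embedding Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A uniformly random word on $k$ letters must have length about $kn$ in order to contain a given word of length $n$ as a subsequence. We study the longest common subsequence of two independent uniform words of lengths $n$ and $(1-\varepsilon)kn$. Bukh and Dong showed that it misses a fraction of order $\varepsilon^2$ of the shorter word, and predicted the coefficient $1/4$ for large $k$. We prove that the coefficient is $\frac{k+1}{4(k-1)}$ for every $k\ge2$. For fixed small $\varepsilon$ we show that the variance grows linearly in $n$. When $\varepsilon\to0$ in a polynomial range, we prove a central limit theorem with a GUE Tracy--Widom second-order term. We adapt a method that Belair introduced for the Brownian web distance, in which a random walk is read off from each forward boundary curve.
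\end{abstract}

\section{Introduction}
\subsection{Background}
Fix $k\ge2$. Let $X=X_1X_2\dots$ and $Y=Y_1Y_2\dots$ be words whose letters are independent and uniform on $\{1,\dots,k\}$. Let $L(n,t)$ be the length of the longest common subsequence (LCS) of $X_1\dots X_n$ and $Y_1\dots Y_t$. Chv\'atal and Sankoff \cite{CS} showed that $\E L(n,n)/n$ converges. Finding the limit and the size of the fluctuations are long-standing problems. Steele \cite{St} proved that the variance is $O(n)$, and Waterman \cite{Wa} conjectured that it is of order exactly $n$.

The same questions arise for every ratio $t/n$ strictly between $1/k$ and $k$. When the ratio exceeds $k$, the shorter word is typically a subsequence of the longer one. Bukh and Dong \cite{BD} studied the approach to this threshold through the constants
\[
\gamma_{k,\varepsilon}:=\lim_{n\to\infty}\frac1n\,\E L\big(n,\lfloor(1-\varepsilon)kn\rfloor\big).
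\]
They proved that $1-\gamma_{k,\varepsilon}$ is of order $\varepsilon^2$. They gave evidence that the coefficient approaches $1/4$ for large $k$, and proved the corresponding lower bound on $\gamma_{k,\varepsilon}$.

\subsection{Our contributions}
We determine the coefficient for every alphabet, and we describe the fluctuations near the threshold.

\begin{theorem}\label{intro}
Let $k\ge2$ and $t=\lfloor(1-\varepsilon)kn\rfloor$.
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{\varepsilon\downarrow0}\frac{1-\gamma_{k,\varepsilon}}{\varepsilon^2}=\frac{k+1}{4(k-1)}$.
\item[(ii)] There is $\varepsilon_0(k)>0$ such that $\Var L(n,t)=\Theta(n)$ for each fixed $\varepsilon\in(0,\varepsilon_0)$.
\item[(iii)] Suppose that $\varepsilon\sqrt n\to\infty$ and $\varepsilon\le n^{-b}$ for some $b>5/11$. Then $L(n,t)$ has Gaussian fluctuations of order $(\varepsilon^2n)^{1/2}$. After an explicit function of $Y$ is subtracted, it has GUE Tracy--Widom fluctuations of order $(\varepsilon^2n)^{1/3}$.
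\end{enumerate}
\end{theorem}

Part (i) confirms the prediction of Bukh and Dong, with $\varepsilon\to0$ taken before $k\to\infty$. Part (ii) is Waterman's conjecture for these length ratios. To our knowledge, (ii) is the first linear lower bound on the variance, and (iii) the first Tracy--Widom limit, for the LCS of two independent uniform words over a fixed alphabet.

Our approach comes from Belair's work \cite{Be} on first passage percolation in webs of coalescing walks. He follows the boundary of the set that can be reached with one jump. To this curve he attaches a process which copies, at each time, the increment of the walk at the curve's current position. This process is an exact random walk, and the curve is compared with its Skorokhod reflection. We call such a process a \emph{driver}.

For the LCS, greedy embeddings play the role of the coalescing walks, and deleted letters play the role of jumps. The environment is strongly dependent, since $n+t$ letters determine all $nt$ possible matches. Each driver is nevertheless an exact random walk. In \cite{Be} the driver is independent of the curve it reflects off, and this fails here. Our main task is to show that any two drivers have asymptotic correlation $1/(k+1)$. Their common part is a function of $Y$ and produces the Gaussian term. Their remaining parts produce the Tracy--Widom term and the constant in (i).

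\subsection{Additional remarks}
We do not settle Waterman's conjecture for words of equal length, and our $\varepsilon_0$ is not explicit. If the limit shape is strictly convex in the relevant range, then Theorem \ref{var} gives linear variance for all ratios $t/n\in(\frac{k+1}2,k)$. We do not expect the exponent $5/11$ to be optimal.

\subsection{Related work}
The boundary curves below are the ``frogs'' of Bukh and Cox \cite{BC}, who analysed them when one word is periodic. They are also the main tool of \cite{BD}, where the bounds of order $\varepsilon^2$ come from an analysis of the first two curves and from an estimate valid for any word $X$. Theorem \ref{apriori} is a variant of the latter estimate.

In the Bernoulli matching model, the events $\{X_i=Y_j\}$ are replaced by independent events of probability $1/k$. Its limit shape is explicit \cite{Se}, and its fluctuations are Tracy--Widom \cite{MN}. The coefficient corresponding to (i) is $\frac{k}{4(k-1)}$. Thus, for every $k$, the two models have different limit shapes. Kiwi, Loebl and Matou\v sek \cite{KLM} found the asymptotics of the Chv\'atal--Sankoff constant as $k\to\infty$, and Section \ref{Sshape} uses a block argument of the same type as theirs.

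Linear variance was proved for strongly biased letter distributions in \cite{LM,HMa}. Houdr\'e and I\c slak \cite{HI} gave a central limit theorem assuming a lower bound on the variance. Section \ref{Svar} combines a block decomposition of optimal alignments, as in \cite{HM}, with Hoeffding's projection bound, which was applied to the LCS in \cite{DH}.

Iterated reflections of Brownian motions describe the boundary curves of the Brownian web distance of Vet\H o and Vir\'ag \cite{VV}; see also \cite{RVV}. For independent weights, Tracy--Widom limits in thin rectangles were proved in \cite{BS,BM}. The use of Lindeberg's method with a smoothed maximum is due to Chatterjee \cite{Ch}, and Suidan \cite{Su} applied it to last passage percolation.

\section{Definitions and preliminaries}
\subsection{Basic definitions}
A \emph{factor} of a word is a string of consecutive letters. For finite words $x,w$, let $\del(x,w)$ be the least number of letters that must be deleted from $x$ to obtain a subsequence of $w$. Changing or appending one letter changes $\del$ by at most one. Replacing $x$ by a factor of $x$ does not increase it. For a concatenation $w^1\cdots w^r$ we have
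\begin{equation}\label{split}
\del(x,w^1\cdots w^r)=\min_{x=x^1\cdots x^r}\ \sum_{b=1}^r\del(x^b,w^b),
\end{equation}
where the factors $x^b$ may be empty. Put
\[
D(n,t):=\del(X_1\dots X_n,\,Y_1\dots Y_t)=n-L(n,t).
\]
We let $\F_t$ be generated by all of $X$ and by $Y_1,\dots,Y_t$. Positive constants $c,C$ may depend on $k$ and may change from line to line. Define $\sigma,\tau>0$ by
\[
\sigma^2:=\frac{k-1}{k(k+1)},\qquad \tau^2:=\frac{k-1}{k^2(k+1)}.
\]
Then $\sigma^2=k\tau^2$, and $\sigma^2+\tau^2$ is the variance of a Bernoulli$(1/k)$ variable.

\subsection{The percolation model and its boundary curves}
We view $D$ as a directed first passage distance. A particle at position $n$ advances for free at time $t$ if $X_{n+1}=Y_t$. It may also jump to $n+1$ at any moment, at cost one. For $j\ge0$ the $j$th \emph{boundary curve} is
\[
G_j(t):=\max\{n:D(n,t)\le j\}.
\]
Thus $G_j(0)=j$, and
\begin{equation}\label{invert}
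D(n,t)\le j\iff G_j(t)\ge n.
\end{equation}
Given $Y$, the index $G_j(t)+1$ is a stopping time for the sequence $X$. The letters of $X$ after this index are therefore independent and uniform.

The curve $G_0$ is the greedy embedding of $X$ in $Y$. Its average over $X$ is
\[
M(t):=\E[G_0(t)\mid Y].
\]
Let $\pi_s$ be the law of $X_{G_0(s)+1}$ given $Y$. Then $\pi_0$ is uniform, and
\begin{equation}\label{Mdef}
\pi_s(a)=\pi_{s-1}(a)\one\{a\ne Y_s\}+\frac{\pi_{s-1}(Y_s)}k,\qquad M(t)=\sum_{s=1}^t\pi_{s-1}(Y_s).
\end{equation}
In particular, $M$ has increments in $[0,1]$, and $M(t)-t/k$ is an $(\F_t)$-martingale.

Let $B_*,B_0,B_1,\dots$ be independent standard Brownian motions, independent of $X$ and $Y$. The continuum boundary curves are
\[
\Lambda_j(t):=\max_{0=t_{-1}\le t_0\le\dots\le t_j=t}\ \sum_{i=0}^j\big(B_i(t_i)-B_i(t_{i-1})\big).
\]
Let $\lambda_N$ be the largest eigenvalue of an $N\times N$ GUE matrix, with density proportional to $e^{-\operatorname{Tr}H^2/2}$. Let $\chi$ have the GUE Tracy--Widom law. Let $Z$ be a standard normal variable independent of $\lambda_N$ and $\chi$.

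\subsection{Preliminaries}
We will use the following known results.

\begin{lemma}\label{gue}
$\Lambda_{N-1}(t)$ has the law of $\sqrt t\,\lambda_N$. As $N\to\infty$, we have $N^{1/6}(\lambda_N-2\sqrt N)\Rightarrow\chi$ and $\E\lambda_N/\sqrt N\to2$. Moreover, $\E e^{\theta(\lambda_N-\E\lambda_N)}\le e^{\theta^2/2}$ for all real $\theta$.
\end{lemma}
\begin{proof}
See \cite{Ba,GTW} for the first claim and \cite{TW,AGZ} for the limits. The last claim is Gaussian concentration.
\end{proof}

\begin{lemma}\label{mcd}
Let $f$ be a function of $q$ independent variables which changes by at most one when one variable is changed. Then $\E e^{\theta(f-\E f)}\le e^{\theta^2q/8}$ for all real $\theta$, and $\Var f\le q/4$.
\end{lemma}
\begin{proof}
See \cite{Mc}.
\end{proof}

\begin{lemma}\label{sub}
There is a continuous, convex, nondecreasing function $\delta$ on $[0,\infty)$ such that $D(n,t)/t\to\delta(s)$ in $L^2$ whenever $t\to\infty$ and $n/t\to s$. Moreover, $\E D(n,t)\ge t\,\delta(n/t)$ for all $n\ge0$ and $t\ge1$.
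\end{lemma}
\begin{proof}
The function $\E D$ is Lipschitz, and it is subadditive in $(n,t)$ by \eqref{split}. The claims about means follow as in \cite{CS}. Lemma \ref{mcd} gives convergence in $L^2$.
\end{proof}

\section{Main results}
\subsection{Statement of main results}
We begin with the critical window, where the number of deletions is of order one.

\begin{theorem}\label{window}
For each fixed $d\ge0$, as $t\to\infty$,
\[
\frac{G_d(t)-t/k}{\sqrt t}\Rightarrow\sigma\lambda_{d+1}+\tau Z.
\]
Consequently, if $(n-t/k)/\sqrt t\to x$, then $\P(D(n,t)\le d)\to\P(\sigma\lambda_{d+1}+\tau Z\ge x)$.
\end{theorem}

When the number of deletions grows, the two terms have different sizes.

\begin{theorem}\label{tw}
Let $t\to\infty$ and $n=n(t)>t/k$. Put
\[
\Delta:=\frac{(n-t/k)^2}{4\sigma^2t},\qquad \Delta_Y:=\frac{(n-M(t))^2}{4\sigma^2t}.
\]
Suppose that $\Delta\to\infty$ and $\Delta\le t^a$ for some $a<1/11$. Define $Z_t$ and $\chi_t$ by
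\[
\Delta_Y=\Delta-\sqrt{\Delta/k}\,Z_t,\qquad L(n,t)=n-\Delta+\sqrt{\Delta/k}\,Z_t+\Delta^{1/3}\chi_t.
\]
Then $(Z_t,\chi_t)\Rightarrow(Z,\chi)$.
\end{theorem}

The last two results concern words of proportional lengths.

\begin{theorem}\label{shape}
As $z\downarrow0$, we have $\delta(1/k+z)=(1+o(1))\,z^2/(4\sigma^2)$.
\end{theorem}

\begin{theorem}\label{var}
Let $\frac1k<s_0<\frac2{k+1}$, and suppose that $\delta$ is not affine on $[s_0,\frac2{k+1}]$. If $t\to\infty$ and $n/t\to s_0$, then $\Var L(n,t)=\Theta(n)$. The hypothesis holds for all $s_0$ sufficiently close to $1/k$.
\end{theorem}

These results imply Theorem \ref{intro}. Indeed,
\[
1-\gamma_{k,\varepsilon}=(1-\varepsilon)k\;\delta\Big(\frac1k+\frac{\varepsilon}{(1-\varepsilon)k}\Big)\sim\frac{\varepsilon^2}{4k\sigma^2}=\frac{k+1}{4(k-1)}\,\varepsilon^2,
\]
and in part (iii) the quantity $\Delta$ is of order $\varepsilon^2n$.

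\subsection{Outline of the proof of the main results}
\textbf{Section 4:} We write the boundary curves as iterated reflections of their drivers, and bound the total push that each curve receives.

\medskip\noindent
\textbf{Section 5:} We compute the covariance of the drivers while the curves are far apart. The bound on the push shows that they are rarely close. A Gaussian comparison then gives Theorems \ref{window} and \ref{tw}.

\medskip\noindent
\textbf{Section 6:} We join many critical windows together to prove Theorem \ref{shape}.

\medskip\noindent
\textbf{Section 7:} We show that replacing a block of $Y$ by a cyclic word increases the expected LCS, on average over the blocks. This gives Theorem \ref{var}.

\section{Bounds on the boundary curves}
Define the \emph{driver} $S_j$ and the \emph{push process} $I_j$ by
\[
\xi_j(s):=\one\{X_{G_j(s-1)+1}=Y_s\},\qquad S_j(t):=\sum_{s=1}^t\xi_j(s),\qquad I_j(t):=G_j(t)-j-S_j(t).
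\]
The letter $X_{G_j(s-1)+1}$ is $\F_{s-1}$-measurable. Hence $\xi_j(s)$ is Bernoulli$(1/k)$ given $\F_{s-1}$, and each $S_j$ is a random walk.

\begin{lemma}\label{reflect}
With the convention $G_{-1}=-\infty$,
\begin{equation}\label{rec}
G_j(t)=\max\{G_j(t-1)+\xi_j(t),\ G_{j-1}(t)+1\}.
\end{equation}
The processes $G_j$ and $I_j$ have increments in $\{0,1\}$, and
\begin{equation}\label{lpp}
G_j(t)-j=\max_{0\le j_1\le\dots\le j_t\le j}\ \sum_{s=1}^t\xi_{j_s}(s).
\end{equation}
\end{lemma}
\begin{proof}
Both terms on the right of \eqref{rec} can be reached with at most $j$ deletions. Conversely, suppose $n=G_j(t)\ge1$, and embed $X_1\dots X_n$ in $Y_1\dots Y_t$ with at most $j$ deletions. If $X_n$ is deleted, then $n\le G_{j-1}(t)+1$. If $Y_t$ is unused, then $n\le G_j(t-1)$. Otherwise $X_n$ is matched to $Y_t$, so $n-1\le G_j(t-1)$, and equality forces $\xi_j(t)=1$. This proves \eqref{rec}.

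Since $G_j>G_{j-1}$, induction on $j$ gives the claim about increments. Iterating \eqref{rec} in $t$ gives, for $j\ge1$, the Skorokhod reflection formula
\[
G_j(t)=\max_{0\le s\le t}\big[G_{j-1}(s)+1+S_j(t)-S_j(s)\big].
\]
Iterating this in $j$ gives \eqref{lpp}.
\end{proof}

The next bound uses nothing about the dependence between different drivers.

\begin{theorem}\label{apriori}
For all $d\ge0$, $t\ge1$ and $\theta\ge0$,
\[
\E\exp\big(\theta(G_d(t)-d-t/k)\big)\le\exp\big(C\theta\sqrt{dt}+\theta^2t\big).
\]
In particular, $\E I_d(t)\le C\sqrt{dt}$.
\end{theorem}
\begin{proof}
Put $\omega_j(s)=\xi_j(s)-1/k$ for $s\le t$, and $\omega_j(s)=0$ for $s>t$. For an interval $J$ of times, let $W(J,i,i')$ be the maximum of $\sum_{s\in J}\omega_{j_s}(s)$ over nondecreasing sequences with values in $[i,i']$. If $J_1,J_2$ are the two halves of $J$, then
\[
W(J,i,i')=\max_{i\le l\le i'}\big[W(J_1,i,l)+W(J_2,l,i')\big].
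\]
We claim that, for $J=\{s+1,\dots,s+2^q\}$ and $\theta\ge0$,
\[
\log\E\big[e^{\theta W(J,i,i+a)}\mid\F_s\big]\le\theta g_q(a)+\theta^22^{q-1},
\]
where $g_{-1}=0$ and
\[
g_q(a):=\max_{0\le b\le a}\big[g_{q-1}(b)+g_{q-1}(a-b)\big]+\sqrt{2^{q+1}\log(1+a)}.
\]
For $q=0$ this follows from Hoeffding's lemma and Lemma \ref{max}. For the inductive step, condition at the midpoint of $J$ to bound each of the $a+1$ sums, and apply Lemma \ref{max} again.

Unrolling the recursion gives
\[
g_q(d)\le\sum_{p=0}^q2^{(q-p+1)/2}\max_{a_1+\dots+a_{2^p}=d}\ \sum_i\sqrt{\log(1+a_i)}.
\]
For integers $a\ge0$ we have $\sqrt{\log(1+a)}\le\min(a^{1/4},a)$. The inner sum is therefore at most $\min(2^{3p/4}d^{1/4},d)$. Summing separately over $2^p\le d$ and $2^p>d$ gives $g_q(d)\le C\sqrt{2^qd}$.

Now take $t\le2^q<2t$ and use \eqref{lpp}. The bound on $\E I_d(t)$ follows by letting $\theta\downarrow0$, since $\E S_d(t)=t/k$.
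\end{proof}

\section{Gaussian approximation of the boundary curves}
\subsection{Definition of block increments}
Throughout this section $a<1/11$ is fixed, $t$ is large, and $1\le N\le t^a$. We follow the curves $G_0,\dots,G_{N-1}$. Set
\[
m:=\lfloor t^{1/3}/N\rfloor,\qquad r:=\lfloor t/m\rfloor,\qquad h:=\sqrt t\,N^{-1/6}.
\]
For $1\le b\le r$, block $b$ consists of the steps $(b-1)m+1,\dots,bm$, and $Y^b$ is the corresponding factor of $Y$. Let $R_j(b)$ and $R_*(b)$ be the increments of $S_j$ and $M$ over block $b$. Define a vector $\eta(b)$, indexed by $\{0,\dots,N-1,*\}$, by
\[
\eta_j(b):=R_j(b)-R_*(b),\qquad \eta_*(b):=R_*(b)-m/k.
\]
Each coordinate is a sum of $m$ martingale differences bounded by one. Let $\Sigma$ be the diagonal matrix with entries $\sigma^2,\dots,\sigma^2,\tau^2$, and put
\[
\mathcal E(b):=\max_{i,j}\Big|\E\big[\eta_i(b)\eta_j(b)\mid\F_{(b-1)m}\big]-m\Sigma_{ij}\Big|.
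\]
We always have $\mathcal E(b)\le2m$. Call block $b$ \emph{crowded} if $G_j-G_{j-1}\le m$ at time $(b-1)m$ for some $1\le j<N$.

\subsection{Properties of block increments}
The positions of the curves depend on $X$ in a complicated way. We therefore estimate the covariances for all possible positions at once.

\begin{lemma}\label{cov}
With probability at least $1-t^{-2}$, every block that is not crowded satisfies $\mathcal E(b)\le C\sqrt{m\log t}$.
\end{lemma}
\begin{proof}
Let $w$ be a uniform word of length $m$. For a word $x$ of length at least $m$, let $g(x,w)$ be the length of the longest prefix of $x$ that is a subsequence of $w$. It depends only on the first $m$ letters of $x$.

Embed two words $x,x'$ greedily in $w$. Let $e_s$ be the indicator that the two embeddings are waiting for the same letter after $s$ steps. Both embeddings, centred, are martingales. Hence, for fixed $x,x'$,
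\begin{equation}\label{covform}
\Cov_w\big(g(x,w),g(x',w)\big)=\sum_{s=0}^{m-1}\E_w\Big[\frac{e_s}k-\frac1{k^2}\Big]=m\tau^2+\frac{\E_wA}{k},
\end{equation}
where $A:=\sum_{s=0}^{m-1}(e_s-\frac2{k+1})$.

Now let $x,x'$ be independent words with independent uniform letters, except that either first letter may be prescribed. Then $(e_s)$ is a Markov chain. If $e_s=1$, both embeddings advance with probability $1/k$, and the two new letters differ with probability $1-1/k$. If $e_s=0$, exactly one advances with probability $2/k$, and its new letter agrees with the other with probability $1/k$. So the transitions $1\to0$ and $0\to1$ have probabilities $(k-1)/k^2$ and $2/k^2$, and
\[
\E[e_{s+1}-e_s\mid e_0,\dots,e_s]=-\frac{k+1}{k^2}\Big(e_s-\frac2{k+1}\Big).
\]
Thus $A$ is a bounded term plus a sum of $m$ bounded martingale differences. It follows that $|\E A|\le C$ and $\E e^{\theta A}\le e^{C|\theta|+C\theta^2m}$. By Jensen's inequality, every conditional expectation $A'$ of $A$ obeys the same exponential bound. Therefore
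\begin{equation}\label{tail}
\P\big(|A'|>C\sqrt{m\log t}\big)\le t^{-10}.
\end{equation}

For a letter $u$, let $\mu_u(w)$ be the average of $g(x,w)$ over uniform words $x$ with $x_1=u$. Apply \eqref{covform} and \eqref{tail}, conditioning on both words, on one, or on neither, and take a union bound. With probability at least $1-t^{-2}$, the quantities
\[
\Cov_w\big(g(x,w),g(x',w)\big),\qquad \Cov_w\big(g(x,w),\mu_u(w)\big),\qquad \Cov_w\big(\mu_u(w),\mu_v(w)\big)
\]
all equal $m\tau^2+O(\sqrt{m\log t})$. This holds simultaneously for all letters $u,v$ and all disjoint factors $x,x'$ of $X_1\dots X_{2t}$ of length $m$.

Suppose that block $b$ is not crowded. By Lemma \ref{reflect}, none of the $N$ curves is pushed during the block. Hence $R_j(b)=g(x^j,Y^b)$, where $x^j$ consists of the $m$ letters after position $G_j((b-1)m)$. These factors are disjoint. By the stopping time property in Section 2.2,
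\[
R_*(b)=\sum_u\pi_{(b-1)m}(u)\,\mu_u(Y^b).
\]
Condition on $\F_{(b-1)m}$, which is independent of $Y^b$. Each $R_j(b)$ has variance $m(\sigma^2+\tau^2)$. On the event above, every other entry of the covariance matrix of $R(b)$ is $m\tau^2+O(\sqrt{m\log t})$. Expanding the covariances of $\eta(b)$ proves the lemma.
\end{proof}

\begin{lemma}\label{crowd}
The expected number of crowded blocks is at most $CN^{3/2}\sqrt t\,\log t$.
\end{lemma}
\begin{proof}
Let $q=\lceil10\log_2t\rceil$ and $Q=\lceil C\log t\rceil$, with $C$ large. With probability at least $1-t^{-2}$, both of the following hold.
\begin{itemize}
\item Factors of $X_1\dots X_{2t}$ of length $q$ at different positions are different.
\item Each $S_j$ with $j<N$ increases by at least $q$ in any $Q$ consecutive steps up to time $t$.
\end{itemize}
For the first, two such factors agree with probability $k^{-q}$, even if they overlap. The second is a binomial estimate. Call this event $\mathcal G$.

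Fix $1\le j<N$ and put $\Gamma=G_j-G_{j-1}$. Call a step \emph{active} if one of $\Gamma,I_j,I_{j-1}$ changes. During inactive steps the two curves advance together, and only by matching letters. A run of $Q$ inactive steps would therefore produce two equal factors of length $q$, which is impossible on $\mathcal G$. So on $\mathcal G$, a block that starts with $\Gamma\le m$ contains at least $m/(2Q)$ active steps $s$, and each has $\Gamma(s-1)<2m$.

To count such steps, let $f(y)=(2m-y)_+^2$. For integers $y$ and $e\in\{-1,0,1\}$,
\[
e^2\,\one\{y<2m\}\le f(y+e)-f(y)+2(2m-y)_+\,e.
\]
Apply this with $y=\Gamma(s-1)$ and $e=\Gamma(s)-\Gamma(s-1)$, and sum over $s\le t$. We have $f(\Gamma(t))\le f(1)=f(\Gamma(0))$. Also,
\[
\Gamma=1+(S_j-S_{j-1})+I_j-I_{j-1},
\]
where $S_j-S_{j-1}$ is a martingale and both push processes are nondecreasing. Taking expectations gives
\[
\E\,\#\{s\le t:\ \Gamma(s-1)<2m,\ \Gamma(s)\ne\Gamma(s-1)\}\le4m\,\E I_j(t).
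\]
There are at most $I_j(t)+I_{j-1}(t)$ further active steps with $\Gamma(s-1)<2m$. By Theorem \ref{apriori}, the expected total is at most $Cm\sqrt{Nt}$. Divide by $m/(2Q)$, sum over $j$, and add $t\,\P(\mathcal G^c)$.
\end{proof}

By our choice of $m$, Lemmas \ref{cov} and \ref{crowd} give
\begin{equation}\label{total}
\sum_{b=1}^r\E\,\mathcal E(b)\le C\Big(\frac t{\sqrt m}+mN^{3/2}\sqrt t\Big)\log t\le CN^{1/2}t^{5/6}\log t.
\end{equation}

\subsection{Proof of Theorems \ref{window} and \ref{tw}}
Define vectors $V,U\in\mathbb R^{N+1}$ by
\[
V_j:=\frac{G_j(t)-M(t)}h,\quad V_*:=\frac{M(t)-t/k}h,\qquad U_j:=\frac{\sigma\Lambda_j(t)}h,\quad U_*:=\frac{\tau B_*(t)}h.
\]
Write $\|\nabla^q\varphi\|_1$ for the sum of the absolute values of all partial derivatives of $\varphi$ of order $q$.

\begin{theorem}\label{compare}
Let $\varphi=\varphi_t$ be smooth functions on $\mathbb R^{N+1}$ such that $\|\nabla^q\varphi\|_1$ is bounded, uniformly in $t$, for $q=1,2,3$. Then $\E\varphi(V)-\E\varphi(U)\to0$.
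\end{theorem}
\begin{proof}
Let $\zeta(b)$ be the increment of $(\sigma B_0,\dots,\sigma B_{N-1},\tau B_*)$ over block $b$. Its covariance is $m\Sigma$. For an array $z=(z(1),\dots,z(r))$ and $\beta:=N(\log t)^2/h$, put
\[
F_j(z):=\max\sum_{b=1}^rz_{j_b}(b),\qquad F_j^\beta(z):=\frac1\beta\log\sum\exp\Big(\beta\sum_{b=1}^rz_{j_b}(b)\Big).
\]
The maximum and the outer sum run over $0\le j_1\le\dots\le j_r\le j$. There are at most $t^N$ such sequences, so $0\le F_j^\beta-F_j\le h/\log t$.

A sequence in \eqref{lpp} is constant on all but at most $j$ blocks. Hence
\[
|G_j(t)-M(t)-F_j(\eta)|\le2Nm=o(h).
\]
The Brownian modulus of continuity similarly gives
\[
\E\max_{j<N}|\sigma\Lambda_j(t)-F_j(\zeta)|\le CN\sqrt{m\log t}=o(h).
\]
Since $\varphi$ is Lipschitz in the supremum norm, it suffices to compare $\E\Phi(\eta)$ and $\E\Phi(\zeta)$, where
\[
\Phi(z):=\varphi\Big(\frac{F_0^\beta(z)}h,\dots,\frac{F_{N-1}^\beta(z)}h,\ \frac1h\sum_bz_*(b)\Big).
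\]
Let $\nabla_b$ denote differentiation in $z(b)$. Since $\beta h\ge1$, Lemma \ref{soft} and the chain rule give
\[
\|\nabla_b^2\Phi\|_1\le C\beta/h,\qquad\|\nabla_b^3\Phi\|_1\le C\beta^2/h.
\]

We now exchange $\eta(b)$ and $\zeta(b)$ one block at a time. For block $b$, expand $\Phi$ to second order in $z(b)$ around
\[
\big(\eta(1),\dots,\eta(b-1),0,\zeta(b+1),\dots,\zeta(r)\big),
\]
and condition on $\F_{(b-1)m}$ and $\zeta(b+1),\dots,\zeta(r)$. The first-order terms have mean zero. The second-order terms differ in mean by at most $C\beta\mathcal E(b)/h$. Azuma's inequality and a union bound give $\E\|\eta(b)\|_\infty^3\le C(m\log t)^{3/2}$, and the same bound holds for $\zeta(b)$. Using \eqref{total}, we obtain
\begin{align*}
|\E\Phi(\eta)-\E\Phi(\zeta)|&\le\frac{C\beta}h\,N^{1/2}t^{5/6}\log t+\frac{C\beta^2}h\,r\,(m\log t)^{3/2}\\
&\le C\big(N^{11/6}t^{-1/6}+N^2t^{-1/3}\big)(\log t)^6.
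\end{align*}
This tends to zero because $a<1/11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{window}]
Take $N=d+1$, and apply Theorem \ref{compare} to smooth functions of $V_d+V_*$. Then use Lemma \ref{gue} and \eqref{invert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tw}]
Take $N=\lceil2\Delta\rceil$, increasing $a$ slightly. Put $y:=(M(t)-t/k)/\sqrt t$. Theorem \ref{compare} gives $y\Rightarrow\tau Z$. Since
\begin{equation}\label{DY}
\Delta_Y=\Big(\sqrt\Delta-\frac y{2\sigma}\Big)^2
\end{equation}
and $\sigma^2=k\tau^2$, we have $Z_t-y/\tau\to0$ in probability. It remains to show that
\begin{equation}\label{goal}
\E\big[f(y)\one\{\chi_t\ge u\}\big]\to\E f(\tau Z)\,\P(\chi\ge u)
\end{equation}
for every $u\in\mathbb R$ and every continuous $f\ge0$ with compact support.

The relevant boundary curve depends on $y$, so we use a partition of unity. Fix $\rho\in(0,1)$. For $i\in\mathbb Z$, let
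\[
y_i:=\frac{i\rho h}{\sqrt t},\quad M_i:=\frac tk+i\rho h,\quad \Delta_i:=\frac{(n-M_i)^2}{4\sigma^2t},\quad d_i:=\lfloor\Delta_i-u\Delta^{1/3}\rfloor.
\]
We only use indices with $f(y_i)\ne0$. For these, $d_i/\Delta\to1$ uniformly, so $0\le d_i<N$. Choose a smooth $\psi\ge0$ supported in $[-1,1]$ with $\sum_i\psi(\cdot-i)=1$. Choose a smooth nondecreasing $\kappa$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Set
\[
\varphi(v):=\sum_if(y_i)\,\psi\Big(\frac{v_*}\rho-i\Big)\,\kappa\Big(\frac{hv_{d_i}-(n-M_i)}{\rho h}\Big).
\]
Near any point at most three terms are nonzero, and each depends on two coordinates. So Theorem \ref{compare} applies.

Suppose that the $i$th term of $\varphi(V)$ is nonzero. Then $|M(t)-M_i|\le\rho h$, and $G_{d_i}(t)\ge n$. The first inequality and \eqref{DY} give $|\Delta_Y-\Delta_i|\le C\rho\Delta^{1/3}$. The second gives $D(n,t)\le d_i$. Hence
\[
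\chi_t=\frac{\Delta_Y-D(n,t)}{\Delta^{1/3}}\ge u-C\rho.
\]
Since $f$ is uniformly continuous and $h/\sqrt t\to0$, it follows that
\[
\E\big[f(y)\one\{\chi_t\ge u-C\rho\}\big]\ge\E\varphi(V)-o(1).
\]
On the Brownian side, $U_*$ is independent of the other coordinates. Uniformly in $i$,
\[
\frac{n-M_i}{\sigma\sqrt t}=2\sqrt{\Delta_i}=2\sqrt{d_i+1}+(u+o(1))(d_i+1)^{-1/6}.
\]
Lemma \ref{gue} therefore gives $\E\varphi(U)\ge\E f(\tau Z)\,\P(\chi\ge u+C\rho)-o(1)$.

For the reverse bound, replace $\kappa$ by $\kappa(\cdot+3)$. If $|M(t)-M_i|\le\rho h$ and $\chi_t\ge u+C\rho$, then $D(n,t)\le d_i$, so this new factor equals one. The same comparison gives
\[
\E\big[f(y)\one\{\chi_t\ge u+C\rho\}\big]\le\E f(\tau Z)\,\P(\chi\ge u-C\rho)+o(1).
\]
Since $u$ and $\rho$ are arbitrary and $\chi$ has no atoms, \eqref{goal} follows.
\end{proof}

\section{The limit shape near the threshold}\label{Sshape}
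\subsection{Joining boundary curves}
Cut $Y$ into blocks $Y^1,Y^2,\dots$ of length $T$. Given deterministic integers $d_1,d_2,\ldots\ge0$, put $x_0=0$ and
\[
x_b:=\min\big\{n:\ \del(X_{x_{b-1}+1}\dots X_n,\,Y^b)>d_b\big\}.
\]

\begin{lemma}\label{join}
The increments $x_b-x_{b-1}$ are independent, with the laws of $1+G_{d_b}(T)$, and
\[
D(x_r,rT)\le\sum_{b=1}^r(d_b+1).
\]
Conversely, if $D(n,rT)\le d$, then $x_r\ge n$ for some sequence with $d_1+\dots+d_r\le d$.
\end{lemma}
\begin{proof}
Given $Y^1,\dots,Y^b$, the index $x_b$ is a stopping time for $X$, and it does not depend on later blocks. This gives the first claim. The bound on $D(x_r,rT)$ follows from \eqref{split}.

For the converse, take an optimal decomposition in \eqref{split}, with cut points $0=n_0\le\dots\le n_r=n$. Let $d_b$ be the cost of its $b$th factor. If $n_{b-1}\le x_{b-1}$, then the possibly empty word $X_{x_{b-1}+1}\dots X_{n_b}$ is contained in that factor, so $n_b\le x_b$. Induction gives $n\le x_r$.
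\end{proof}

For fixed $d$, the variable $(G_d(T)-T/k)/\sqrt T$ has exponential moments of every order, bounded uniformly in $T$. This follows from Theorem \ref{apriori} and the inequality $G_d\ge S_0$. So means and exponential moments converge in Theorem \ref{window}.

\subsection{Proof of Theorem \ref{shape}}
Fix $\rho\in(0,1/5)$.

\medskip\noindent
\textbf{Upper bound:} By Lemma \ref{gue}, we can fix $d$ such that $\sigma\E\lambda_{d+1}>A:=(2-\rho)\sigma\sqrt{d+1}$. Then $\E G_d(T)\ge T/k+A\sqrt T$ for all large $T$. Apply Lemma \ref{join} with every $d_b$ equal to $d$, and let $r\to\infty$. The law of large numbers gives
\[
\delta\big(1/k+A/\sqrt T\big)\le(d+1)/T.
\]
Taking $T=\lfloor A^2/z^2\rfloor$ and using that $\delta$ is nondecreasing, we get
\[
\limsup_{z\downarrow0}\frac{\delta(1/k+z)}{z^2}\le\frac1{(2-\rho)^2\sigma^2}.
\]

\medskip\noindent
\textbf{Lower bound:} Let $K$ be a large integer. Now put $A:=(2+5\rho)\sigma\sqrt K$, $\nu:=\sigma/\sqrt K$, and
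\[
Q_T:=\sum_{d\ge0}e^{-\nu d}\;\E\exp\Big(\frac{1+G_d(T)-T/k}{\sqrt T}\Big).
\]
Let $n=\lceil rT/k+rA\sqrt T\rceil$. By Lemma \ref{join} and Markov's inequality,
\begin{equation}\label{count}
\P\big(D(n,rT)\le Kr\big)\le\sum_{d_1+\dots+d_r\le Kr}\P(x_r\ge n)\le\big(e^{\nu K-A}\,Q_T\big)^r.
\end{equation}
By Theorem \ref{apriori}, the $d$th term of $Q_T$ is at most $\exp(2+C\sqrt d-\nu d/2)$ once $T\ge4/\nu^2$. Dominated convergence and Lemma \ref{gue} give
\[
\lim_{T\to\infty}Q_T=\sum_{d\ge0}e^{-\nu d}\,\E e^{\sigma\lambda_{d+1}+\tau Z}\le C_\rho\sum_{d\ge0}e^{2(1+\rho)\sigma\sqrt d-\nu d}.
\]
For all $d\ge0$,
\[
2(1+\rho)\sigma\sqrt d-(1-\rho)\nu d\le\frac{(1+\rho)^2}{1-\rho}\,\sigma\sqrt K\le(1+4\rho)\sigma\sqrt K.
\]
Also $\sum_de^{-\rho\nu d}\le C_\rho\sqrt K$. Hence
\[
\lim_{T\to\infty}e^{\nu K-A}Q_T\le C_\rho\sqrt K\,e^{-\rho\sigma\sqrt K}.
\]
Fix $K$ so that the right side is less than one. For each large $T$, the bound \eqref{count} tends to zero as $r\to\infty$, and so $\delta(1/k+A/\sqrt T)\ge K/T$. Taking $T=\lceil A^2/z^2\rceil$ gives
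\[
\liminf_{z\downarrow0}\frac{\delta(1/k+z)}{z^2}\ge\frac1{(2+5\rho)^2\sigma^2}.
\]
Letting $\rho\downarrow0$ completes the proof. \qed

\section{Linear growth of the variance}\label{Svar}
Let $s_0,n,t$ be as in Theorem \ref{var}. Constants may now depend on $s_0$. By Theorem \ref{shape} and monotonicity, $\delta(s_0)>0$.

Let $\alpha$ be the right derivative of $\delta$ at $s_0$. By hypothesis and continuity, $\delta$ lies strictly above the corresponding supporting line at some $s_1\in(s_0,\frac2{k+1})$. Convexity then gives $c>0$ such that
\begin{equation}\label{line}
\delta(s)\ge\delta(s_0)+\alpha(s-s_0)+c\,(s-s_1)_+\qquad\text{for all }s\ge0.
\end{equation}

In this section the block length $m$ is a large constant. Removing fewer than $m$ letters of $Y$ changes the standard deviation of $D:=D(n,t)$ by at most $m$. So we may assume that $t=rm$. Write $Y^1,\dots,Y^r$ for the blocks of $Y$. Let $w^\circ$ consist of the first $m$ letters of the cyclic word $12\dots k\,12\dots k\dots$.

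\subsection{Replacing a block by a cyclic word}
\begin{lemma}\label{gain}
If $m$ is large enough, then for all large $t$,
\[
\sum_{b=1}^r\big(\E D-\E[D\mid Y^b=w^\circ]\big)\ge\tfrac12\,t\,\delta(s_0).
\]
\end{lemma}
\begin{proof}
Let $\ell=(\ell_1,\dots,\ell_r)$ be nonnegative integers with sum $n$. Cut $X_1\dots X_n$ into factors of these lengths, and let $H_\ell$ be the corresponding sum in \eqref{split}. By Lemma \ref{sub} and \eqref{line},
\[
\E H_\ell\ge\sum_bm\,\delta(\ell_b/m)\ge t\,\delta(s_0)+\alpha(n-s_0t)+c\sum_b(\ell_b-s_1m)_+.
\]
There are at most $\binom{n+r}r\le e^{Cr\log m}$ choices of $\ell$. Lemma \ref{mcd} therefore gives
\[
\E\max_\ell\,(\E H_\ell-H_\ell)\le Ct\sqrt{(\log m)/m}.
\]
Let $x^1,\dots,x^r$ be the factors of an optimal decomposition, whose cost is $D$. Since $\E D=t\,\delta(s_0)+o(t)$ and $n-s_0t=o(t)$, the last two displays imply
\begin{equation}\label{steep}
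\E\sum_b(|x^b|-s_1m)_+\le Ct\sqrt{(\log m)/m}+o(t).
\end{equation}

When a uniform word is embedded greedily in the infinite cyclic word, the waiting times are independent and uniform on $\{1,\dots,k\}$. Since $s_1(k+1)/2<1$, a uniform word of length $\lfloor s_1m\rfloor$ fails to embed in $w^\circ$ with probability at most $e^{-cm}$. Call a position of $X$ \emph{bad} if the factor of this length starting there fails to embed. For nonempty $x^b$,
\[
\del(x^b,w^\circ)\le(|x^b|-s_1m)_++1+m\,\one\{x^b\text{ starts at a bad position}\}.
\]
The nonempty factors start at distinct positions. By \eqref{steep},
\[
\E\sum_b\del(x^b,w^\circ)\le Ct\sqrt{(\log m)/m}+o(t)+r+nme^{-cm}\le\tfrac14\,t\,\delta(s_0),
\]
provided that $m$, and then $t$, are large.

Let $D^b$ be the value of $D$ after $Y^b$ is replaced by $w^\circ$. Then $\E D^b=\E[D\mid Y^b=w^\circ]$. Keeping the same factors in \eqref{split} gives
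\[
D-D^b\ge\del(x^b,Y^b)-\del(x^b,w^\circ).
\]
Sum over $b$ and take expectations. The first terms on the right add up to $D$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{var}}
The blocks are independent. So the variables $\E[D\mid Y^b]-\E D$ are the projections of $D-\E D$ onto mutually orthogonal subspaces. By Lemma \ref{gain} and the Cauchy--Schwarz inequality,
\[
\Var D\ge\sum_b\Var\E[D\mid Y^b]\ge k^{-m}\sum_b\big(\E D-\E[D\mid Y^b=w^\circ]\big)^2\ge\frac{m\,\delta(s_0)^2}{4k^m}\;t.
\]
Lemma \ref{mcd} gives $\Var D\le(n+t)/4$. Since $L(n,t)=n-D$, this proves the first claim.

By Theorem \ref{shape}, $\delta$ is not affine on $[\frac1k,\frac2{k+1}]$. By continuity, it is not affine on $[s_0,\frac2{k+1}]$ when $s_0$ is close enough to $1/k$. \qed

\section{Appendix}
We record two elementary facts used above.

\begin{lemma}\label{max}
Let $v>0$. Suppose that $\log\E e^{\theta W_i}\le\theta g+\theta^2v/2$ for $0\le i\le a$ and all $\theta\ge0$. Then $\max_iW_i$ satisfies the same bound with $g$ replaced by $g+\sqrt{2v\log(1+a)}$. The same holds for conditional expectations.
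\end{lemma}
\begin{proof}
Assume $a\ge1$. Let $\Psi(\theta)=\log\E e^{\theta\max_iW_i}$ and $\theta_0=\sqrt{2\log(1+a)/v}$. Bounding the largest exponential by the sum gives
\[
\Psi(\theta)\le\theta g+\theta^2v/2+\theta_0^2v/2.
\]
This suffices for $\theta\ge\theta_0$. For $\theta<\theta_0$, convexity gives $\Psi(\theta)\le\theta\Psi(\theta_0)/\theta_0\le\theta(g+\theta_0v)$.
\end{proof}

\begin{lemma}\label{soft}
The functions in the proof of Theorem \ref{compare} satisfy $\|\nabla_b^qF_j^\beta\|_1\le6\beta^{q-1}$ for $q=1,2,3$.
\end{lemma}
\begin{proof}
Choose $(j_1,\dots,j_r)$ with probability proportional to its term in the sum defining $F_j^\beta$. The derivatives of order $q$ in $z(b)$ are $\beta^{q-1}$ times the joint cumulants of the indicators $\one\{j_b=i\}$. These indicators sum to one. Expanding the cumulants in moments bounds their absolute sums by $1$, $2$ and $6$ respectively.
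\end{proof}

\end{document}
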